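\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Psf}{\mathsf P}
\newcommand{\Net}{\mathsf N}

\title[Minimal Presentations in Subquadratic Time]{Minimal Presentations of Zero-dimensional Multiparameter Persistent Homology in Subquadratic Time}
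\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Morozov, and Scoccola compute a minimal presentation of the zero-dimensional persistent homology of a filtered graph of size $m$ in $O(m\log m)$ time for two parameters, and in $O(m^2)$ time for three or more.
We give a deterministic algorithm that takes $O(m^{2-1/(d-1)})$ time for any fixed number $d\geq3$ of parameters, and so $O(m^{3/2})$ time for three, together with faster algorithms for dense graphs.
Unless exhaustive search for Boolean formula satisfiability can be improved by an exponential factor, the optimal exponent is $2-\Theta(1/d)$, near-linear time is impossible for three parameters, and our near-cubic bound in the number of vertices of a simple graph has the optimal exponent for every $d\geq4$.
Unconditionally, we show that with three parameters the second Betti table can have $\Omega(m^{\log_34})$ non-zero entries, so all Betti tables can be listed in log-linear time only if $d\leq2$.
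We also determine which Betti tables can depend on the field, for each number of parameters.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Presentations in multiparameter persistence}
The homology of a simplicial complex filtered by $d$ real parameters is a module graded by $\R^d$ \cite{CZ}.
Computations with such a module usually start from a minimal presentation.
The grades of its generators and relations form the Betti tables $\beta_0$ and $\beta_1$, and the later terms of a minimal resolution give the higher Betti tables.
In arbitrary homological degree, finding these objects is a problem in linear algebra \cite{LW,DLM}.

\paragraph{The zero-dimensional case}
In degree zero, the case used in clustering, only the underlying filtered graph matters.
Let $m$ be its number of vertices plus its number of edges.
Luo, Morozov, and Scoccola \cite{LMS} showed that a minimal presentation of $H_0$ can be found by contracting and deleting edges.
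This takes $O(m^2)$ time over an arbitrary poset.
Over $\R^2$ they obtain the presentation, and all Betti tables, in $O(m\log m)$ time.
To our knowledge, $O(m^2)$ has remained the best bound over $\R^d$ for every $d\geq3$; see the recent survey \cite{BBS}.
On a complete graph with $n$ vertices, such as the one underlying a Rips filtration, this bound is $O(n^4)$.

\paragraph{Contributions}
We ask two questions. Can the quadratic bound be improved over $\R^d$? How much of the two-parameter theorem survives with a third parameter?

Our main result answers the first question for every $d$.
Throughout, $d$ is fixed and implicit constants may depend on it.

\begin{restatable}{theoremx}{mainalgo}\label{thm:main}
Let $d\geq3$, and let $(G,f)$ be an $\R^d$-filtered graph of size $m$ with $n$ vertices.
A minimal presentation of $H_0(G,f)$, valid over every field, can be computed deterministically within each of the following time bounds:
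\begin{enumerate}
\item $O\big(m^{2-1/(d-1)}\big)$;
\item $O\big(m\,(mn)^{(d-2)/(2d-2)}\big)$, provided that $n\geq m^{1-2/d}$;
\item $O\big(mn\log^dm\big)$.
\end{enumerate}
\end{restatable}

For three parameters, the first two bounds are $O(m^{3/2})$ and $O(m^{5/4}n^{1/4})$.
On simple graphs, the theorem replaces $O(n^4)$ by $O(n^{11/4})$ when $d=3$, and by $O(n^3\log^dn)$ for all $d$.

The first bound holds for a larger class of posets.
Call a poset a \emph{forest} if the elements below any given element form a chain; Section~\ref{sec:background} says how forests are encoded.

\begin{restatable}{theoremx}{forestalgo}\label{thm:forests}
Let $\cT_1,\dots,\cT_{d-1}$ be finite forests or copies of $\R$, and let $(G,f)$ be a graph of size $m$ filtered by $\cT_1\times\dots\times\cT_{d-1}\times\R$.
A minimal presentation of $H_0(G,f)$ can be computed in $O(m\log m)$ time if $d=2$, and in $O(m^{2-1/(d-1)})$ time if $d\geq3$.
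\end{restatable}

Some structure on the poset is needed: if grades can only be compared with each other, then quadratic time is optimal (Remark~\ref{rem:oracle}).

Our next result limits further improvements. For $d\geq3$, set
\[
\gamma_d=\begin{cases}d/2&\text{if $d$ is even,}\\ (d-3)/2+\log_34&\text{if $d$ is odd.}\end{cases}
\]
A \emph{De Morgan formula} is built from variables and negated variables using $\wedge$ and $\vee$.

\begin{restatable}{theoremx}{hardness}\label{thm:hardness}
Suppose that, for some $d\geq3$ and $\varepsilon>0$, the table $\beta_1(H_0(G,f))$ can be computed within one of the following time bounds:
\begin{enumerate}
\item $O(m^{2-1/\gamma_d-\varepsilon})$, for $\R^d$-filtered graphs of size $m$;
\item $O(m^{2-1/(d-1)-\varepsilon})$, for the filtered graphs of Theorem~\ref{thm:forests};
\item $O(n^{3-\varepsilon})$, for simple $\R^4$-filtered graphs with $n$ vertices.
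\end{enumerate}
Then, for some $\delta>0$, satisfiability of De Morgan formulas with $N$ variables and $\sigma$ leaves can be decided in time $2^{(1-\delta)N}\sigma^{O(1)}$.
\end{restatable}

Assume that there is no such satisfiability algorithm.
Then the exponent in Theorem~\ref{thm:forests} is optimal, and so is the exponent $3$ for simple graphs with any number $d\geq4$ of parameters.
The best exponent of $m$ over $\R^d$ is then $2-\Theta(1/d)$, and over $\R^3$ it lies between $1.207$ and $1.5$.

The remaining results need no assumption.
The first shows that, for $d\geq3$, no algorithm lists all Betti tables of $H_0$, or a presentation of $H_1$, in log-linear time.
Its substance is the case $d=3$, where $\gamma_3=\log_34>1.26$.

\begin{restatable}{theoremx}{sizebound}\label{thm:size}
For every $d\geq3$, there are $\R^d$-filtered graphs $(G,f)$ of arbitrarily large size $m$ such that, over every field, $\beta_2(H_0(G,f))$ and $\beta_0(H_1(G,f))$ are non-zero at $\Omega(m^{\gamma_d})$ distinct grades.
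\end{restatable}

Dependence on the field also begins at three parameters.
In \cite{LMS} it is asserted for four parameters; see Remark~\ref{rem:example}.

\begin{restatable}{theoremx}{fieldthm}\label{thm:field}
There is an $\R^d$-filtered graph $(G,f)$ for which $\beta_j(H_0(G,f;\kk))$ depends on the field $\kk$ if and only if $d\geq3$ and $2\leq j\leq d$.
\end{restatable}

\paragraph{Structure of the paper and summary of the approach}
Section~\ref{sec:background} fixes notation and states the results we use from \cite{LMS}.
Section~\ref{sec:theory} contains two combinatorial facts.
The first is that the edges to be deleted can be identified independently of each other, by one connectivity query per edge.
Section~\ref{sec:algorithms} answers these queries together, by splitting them recursively and shrinking the graph at each split.

The second fact is that a series-parallel graph with $O(k^{\log_23})$ edges can test the inequality $x+y+z\geq k$ on a grid of side $k$, although this inequality has $\Theta(k^2)$ minimal solutions.
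This gives the three-parameter lower bounds of Section~\ref{sec:lower}.
Section~\ref{sec:field} treats the field, and Appendix~\ref{sec:technical} proves two standard lemmas.

\paragraph{Remark about the lower bounds}
Theorem~\ref{thm:hardness} is a reduction, and gives lower bounds only under an assumption.
The Exponential Time Hypothesis and its strong bounded-width form were announced to be false in October 2026, and we use neither.
Our assumption follows from the corresponding one for CNF formulas of unrestricted width \cite{CDL}, which \cite{KPS} lists among the hypotheses not known to be ruled out.
Even under this assumption, we do not determine the exact exponent for sparse $\R^d$-filtered graphs: the gap between $2-1/\gamma_d$ and $2-1/(d-1)$ remains open.

\paragraph{Related work}
The closest work is \cite{LMS}, whose theory of minimal filtered graphs we use throughout.
For arbitrary homological degree, Dey, Lavrenko, and Mukherjee \cite{DLM} reach matrix multiplication time with two parameters, and Dey and Varshney \cite{DV} give a matrix reduction algorithm for three.
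Monomial ideals in three variables have Betti tables of linear size \cite{BPS}, a fact applied to persistence by Dey and Lesnick \cite{DL}.
Such ideals correspond to filtered graphs with two vertices, and Theorem~\ref{thm:size} shows that the linear bound fails for general graphs.

Our algorithms combine known techniques.
Shrinking a spanning forest to its terminals inside a recursion comes from Eppstein's offline algorithm for dynamic minimum spanning trees \cite{Eppstein}, which essentially solves our query problem for $d=2$.
We run this recursion on a $k$-d tree \cite{Bentley}.
For dense graphs we also simplify the edges that depend on a single coordinate, in the way slabs are treated in Klee's measure problem \cite{OY,Chan}.
The third bound in Theorem~\ref{thm:main} stores spanning forests in a multilevel segment tree; Henzinger and Wu \cite{HW} use this idea with one time coordinate.

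In the lower bounds, splitting the variables of a formula into blocks follows Williams \cite{Williams}, and starting from general formulas follows Abboud, Hansen, Vassilevska Williams, and Williams \cite{AHVW}.
Simulating negation on an antichain is the idea behind Berkowitz's slice functions \cite{Berkowitz}.
The halving step of Lemma~\ref{lem:threshold} uses the splitting in Batcher's odd--even merge \cite{Batcher}.
We have not found the resulting size bound in the literature.

\section{Background}\label{sec:background}

We write $\N=\{0,1,\dots\}$, order products of posets coordinatewise, and omit the field $\kk$ when possible.

\paragraph{Filtered graphs}
Graphs are finite and may have loops and parallel edges; a graph with neither is \emph{simple}.
An edge $e$ has endpoints $e_0,e_1$, and the \emph{size} of $G=(V,E)$ is $|G|=|V|+|E|$.
For a poset $\cP$, a \emph{$\cP$-filtered graph} $(G,f)$ gives each vertex and each edge a grade in $\cP$, with $f(e_0),f(e_1)\leq f(e)$.
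The vertices and edges of grade at most $p$ form a subgraph $G_p$.
The functors $p\mapsto H_i(G_p;\kk)$ are the persistence modules $H_i(G,f)$.

\paragraph{Resolutions and Betti tables}
Let $\Psf_p$ be the module that is $\kk$ at the grades $\geq p$ and zero elsewhere, with identity maps between non-zero spaces.
Then $H_0(G,f)$ and $H_1(G,f)$ are the cokernel and kernel of
\[
\partial^{G}:\bigoplus_{e\in E}\Psf_{f(e)}\longrightarrow\bigoplus_{v\in V}\Psf_{f(v)},\qquad e\longmapsto e_1-e_0 .
\]
A resolution of a module $M$ by finite sums of the modules $\Psf_p$ is \emph{minimal} if no differential has a non-zero component between summands of equal grade.
A presentation is minimal if none of its generators and none of its relations can be omitted.
The \emph{Betti table} $\beta_j(M)$ sends $p$ to the number of copies of $\Psf_p$ in degree $j$ of a minimal resolution, or of a minimal presentation if $j\leq1$.
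In particular, $\beta_0(M)(p)$ is the dimension of $M(p)$ modulo the images of all $M(p')$ with $p'<p$.
By Hilbert's syzygy theorem, a finitely presented module over $\R^d$ has a minimal resolution of length at most $d$.
We write $\delta_p$ for the indicator function of $p$.

\paragraph{Minimal filtered graphs}
Following \cite{LMS}, an edge $e$ is \emph{collapsible} if it is not a loop and has the grade of one of its endpoints.
It is \emph{deletable} if its endpoints are connected in $G_{f(e)}\setminus e$.
A filtered graph is \emph{vertex-minimal} if it has no collapsible edge, and \emph{minimal} if it also has no deletable edge.

\begin{theorem}[{\cite[Sections~3 and~4]{LMS}}]\label{thm:LMS}
Let $(G,f)$ be a $\cP$-filtered graph.
\begin{enumerate}
\item With $O(|G|)$ operations and comparisons of grades, one can contract edges of $G$ to obtain a vertex-minimal filtered graph with isomorphic $H_0$ and $H_1$ over every field.
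\item If $e$ is deletable, then $H_0(G,f)\cong H_0(G\setminus e,f)$ and $H_1(G,f)\cong H_1(G\setminus e,f)\oplus\Psf_{f(e)}$.
\item If $(G,f)$ is minimal, then $\partial^G$ is a minimal presentation of $H_0(G,f)$.
\item If $\cP=\R^2$, then no Betti table of $H_0(G,f)$ depends on the field.
\end{enumerate}
\end{theorem}

\paragraph{Model of computation}
We use a word RAM with words of logarithmic length, in which coordinates of grades can be compared in constant time.
In this model, a minimum spanning forest of a graph whose weights are integers of word size can be computed in deterministic linear time \cite{FW}.
Using Kruskal's algorithm instead costs one logarithmic factor in our bounds.

An element $p$ of a forest is given as a pair $a(p)\leq b(p)$, with $a(p)\in\R$ and $b(p)\in\R\cup\{\infty\}$, such that
\begin{equation}\label{eq:encoding}
p\leq p'\iff a(p)\leq a(p')\leq b(p).
\end{equation}
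For a finite forest, one can take $a(p)$ to be the preorder number of $p$ and $b(p)$ the largest preorder number in its subtree.
For $\R$, take $a(p)=p$ and $b(p)=\infty$.
Note that \eqref{eq:encoding} forces $a$ to be injective.

\section{Theory}\label{sec:theory}

Deletable edges cannot in general be removed simultaneously, as two parallel edges of equal grade show.
Breaking ties removes this difficulty.

\begin{definition}
Let $(G,f)$ be a filtered graph whose edges are numbered.
An edge $e$ \emph{precedes} an edge $h$, written $e\prec h$, if $f(e)<f(h)$, or if $f(e)=f(h)$ and $e$ has the smaller number.
An edge is \emph{redundant} if its endpoints are joined by a possibly empty path of edges that precede it.
Let $G^\circ$ be the result of removing all redundant edges from $G$.
\end{definition}

\begin{proposition}\label{prop:redundant}
If $(G,f)$ is vertex-minimal, then $\partial^{G^\circ}$ is a minimal presentation of $H_0(G,f)$.
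In particular, $\beta_1(H_0(G,f))(p)$ is the number of non-redundant edges of grade $p$.
If moreover $\cP=\R^d$, then
\[
\beta_0(H_1(G,f))=\beta_2(H_0(G,f))+\sum_{e\ \mathrm{redundant}}\delta_{f(e)} .
\]
\end{proposition}
\begin{proof}
The relation $\prec$ is a strict partial order on a finite set.
By induction along it, the endpoints of each edge $e$ of $G$ are connected in $G^\circ_{f(e)}$: either $e$ lies in $G^\circ$, or it can be replaced by a path of edges preceding it.
So if we remove the redundant edges one at a time, each is deletable when it is removed.
Theorem~\ref{thm:LMS}(2) gives
\[
H_0(G,f)\cong H_0(G^\circ,f),\qquad H_1(G,f)\cong H_1(G^\circ,f)\oplus\bigoplus_{e\ \mathrm{redundant}}\Psf_{f(e)} .
\]

Removing edges preserves vertex-minimality.
Suppose that an edge $e$ of $G^\circ$ is deletable in $G^\circ$.
Loops are redundant, so $e$ is not a loop, and it lies on a simple cycle of $G^\circ_{f(e)}$.
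Among the edges of this cycle of grade exactly $f(e)$, let $h$ have the largest number.
All other edges of the cycle precede $h$, so $h$ is redundant, a contradiction.
Thus $G^\circ$ is minimal, and Theorem~\ref{thm:LMS}(3) applies.
Finally, $H_1(G^\circ,f)$ is the kernel of a minimal presentation of $H_0(G,f)$, so its zeroth Betti table is $\beta_2(H_0(G,f))$.
\end{proof}

We next describe the graphs used in the lower bounds.

\begin{construction}\label{con:network}
Let $\cQ$ be a poset with a least element.
A \emph{$\cQ$-formula} $\Psi$ is built with $\wedge$ and $\vee$ from \emph{atoms} $[\,\cdot\geq p]$, where $p\in\cQ$.
Its \emph{size} is the number of occurrences of atoms.
Suppose that $\cQ\subseteq\cP$, and that some $\bot\in\cP$ is strictly below all of $\cQ$.
Then $\Psi$ defines a monotone function $\cP\to\{0,1\}$.

The \emph{network} $\Net(\Psi)$ is the following $\cP$-filtered graph with two distinct terminals $s,t$.
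An atom $[\,\cdot\geq p]$ gives one edge of grade $p$ between the terminals, $\wedge$ gives series composition, and $\vee$ gives parallel composition.
All vertices have grade $\bot$.
\end{construction}

The network is vertex-minimal, has no loops, and has size linear in that of $\Psi$.
By induction on $\Psi$, the terminals are connected in $\Net(\Psi)_p$ if and only if $\Psi(p)=1$.

For $\cQ=\N^d$ we take $\cP=\R^d$ and $\bot=(-1,\dots,-1)$.
We write $[a_i\geq j]$ for the atom whose grade is $j$ in coordinate $i$ and zero elsewhere.
Listing the minimal solutions of $a_1+a_2+a_3\geq2^\ell$ gives a formula of size $\Theta(4^\ell)$.
The next lemma does better.

\begin{lemma}\label{lem:threshold}
For all $\ell\in\N$ and $\tau\in\Z$, there is an $\N^3$-formula $\Theta_{\ell,\tau}$ of size at most $5\cdot3^\ell$, with atoms of the form $[a_i\geq j]$, such that for all $a\in\{0,\dots,2^\ell\}^3$,
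\[
\Theta_{\ell,\tau}(a)=1\iff a_1+a_2+a_3\geq\tau .
\]
\end{lemma}
\begin{proof}
Let $\ell=0$ and write $X_i=[a_i\geq1]$.
For $\tau=1,2,3$, use respectively
\[
X_1\vee X_2\vee X_3,\qquad (X_1\wedge(X_2\vee X_3))\vee(X_2\wedge X_3),\qquad X_1\wedge X_2\wedge X_3 .
\]
For $\tau\leq0$ use $[a_1\geq0]$, and for $\tau\geq4$ use $[a_1\geq2]$.

Let $\ell\geq1$, and put $A=\sum_i\lfloor a_i/2\rfloor$ and $B=\sum_i\lceil a_i/2\rceil$.
Then $a_1+a_2+a_3=A+B$ and $A\leq B\leq A+3$.
We claim that, for every integer $u$,
\begin{align*}
A+B\geq2u&\iff (A\geq u)\vee\big((A\geq u-1)\wedge(B\geq u+1)\big),\\
A+B\geq2u+1&\iff (B\geq u+2)\vee\big((A\geq u)\wedge(B\geq u+1)\big).
\end{align*}
In the first line, the right side implies the left because $B\geq A$.
Conversely, $A+B\geq2u$ gives $2A+3\geq2u$, so $A\geq u-1$; and if $A=u-1$, then $B\geq u+1$.
In the second line, the right side implies the left because $A\geq B-3$.
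Conversely, $A+B\geq2u+1$ gives $2B\geq2u+1$, so $B\geq u+1$; and if $B=u+1$, then $A\geq u$.

The numbers $\lfloor a_i/2\rfloor$ and $\lceil a_i/2\rceil$ lie in $\{0,\dots,2^{\ell-1}\}$.
By induction, each of the three inequalities on the right of either line is a formula of size at most $5\cdot3^{\ell-1}$ in conditions $\lfloor a_i/2\rfloor\geq j$ or $\lceil a_i/2\rceil\geq j$.
These conditions are the atoms $[a_i\geq2j]$ and $[a_i\geq\max(2j-1,0)]$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

\subsection{Outline and background}

By Proposition~\ref{prop:redundant}, our task is to find the redundant edges.
We state it as a batch of geometric queries.

\begin{definition}
An \emph{instance} of dimension $d$ consists of a graph $(V,E)$ and a finite set $Q$ of \emph{queries}, with the following data.
\begin{itemize}
\item Each edge $e$ has a box $I(e)=I_1(e)\times\dots\times I_d(e)$. The factors are possibly empty closed intervals with endpoints in $\Z\cup\{\infty\}$, and the last is a half-line $I_d(e)=[w(e),\infty)$.
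\item Each query $q$ has two endpoints $q_0,q_1\in V$ and a point $x(q)\in\Z^d$. Each coordinate $x_i$ is injective on $Q$.
\end{itemize}
An edge $e$ is \emph{present} for $q$ if $x(q)\in I(e)$.
The \emph{answer} to $q$ says whether $q_0$ and $q_1$ are connected by edges present for $q$.
In an \emph{orthant instance}, all the intervals $I_i(e)$ are half-lines unbounded above.
\end{definition}

\begin{lemma}\label{lem:instance}
Let $(G,f)$ be a graph of size at most $m$, filtered by a poset as in Theorem~\ref{thm:forests}.
In $O(m\log m)$ time, one can construct an instance on $G$ with $Q=E$, in which the answer to $h$ is positive exactly when $h$ is redundant.
All finite coordinates lie in $\{1,\dots,m+1\}$, and for the poset $\R^d$ the instance is an orthant instance.
\end{lemma}
\begin{proof}
Let $a_i(e),b_i(e)$ encode the $i$th coordinate of $f(e)$, as in \eqref{eq:encoding}.
Let $x_i(e)$ be the position of $e$ when the edges are sorted lexicographically by
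\[
\big(a_i(e),\,a_1(e),\dots,a_d(e),\,\text{number of }e\big).
\]
Let $y_i(e)$ be $\infty$ if $b_i(e)=\infty$, and otherwise the number of edges $h$ with $a_i(h)\leq b_i(e)$.
Set $I_i(e)=[x_i(e)+1,y_i(e)]$.
These data are found by sorting and binary search.

It suffices to show that $x(h)\in I(e)$ if and only if $e\prec h$.
The first condition says that $x_i(e)<x_i(h)$ and $a_i(h)\leq b_i(e)$ for all $i$.
It implies $a_i(e)\leq a_i(h)\leq b_i(e)$ for all $i$, so that $f(e)\leq f(h)$; and if the grades are equal, then $e$ has the smaller number.
Conversely, let $e\prec h$.
Then $a_i(e)\leq a_i(h)\leq b_i(e)$ for all $i$.
Either $a_i(e)<a_i(h)$ for some $i$, or the grades are equal and $e$ has the smaller number.
In both cases $e$ comes before $h$ in all $d$ orders.
\end{proof}

\paragraph{Splitting the queries}
For a non-empty set $S\subseteq Q$, let $R_i(S)$ be the smallest real interval containing $x_i(S)$.
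An edge $e$ \emph{misses} $S$ in direction $i$ if $I_i(e)$ is disjoint from $R_i(S)$.
It \emph{cuts} $S$ in direction $i$ if $I_i(e)$ meets $R_i(S)$ but does not contain it.
To \emph{split} $S$ in direction $i$ is to divide it into the $\lfloor|S|/2\rfloor$ queries with smallest $x_i$ and the rest.
This takes linear time, by median selection.

Split $Q$ recursively, using the directions $1,\dots,k$ cyclically.
Lemma~\ref{lem:crossing} shows that, among the sets at depth $j$, a given edge cuts only $O(2^{j(1-c/k)})$ in at least $c$ of these directions.
We use this with $(k,c)=(d-1,1)$ in Algorithm~\ref{alg:sparse}, and with $(k,c)=(d,2)$ in Algorithm~\ref{alg:dense}.

\paragraph{Compressing a weighted graph}
For a graph $F$ with integer edge weights, let $F_{\leq w}$ keep all vertices and the edges of weight at most $w$.
Given a set $T$ of vertices, the operation $\mathsf{compress}(F,T)$ of Lemma~\ref{lem:compress} returns, in linear time, a weighted graph $F'$ with at most $2|T|$ edges.
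For every $w$, two vertices of $T$ are connected in $F'_{\leq w}$ exactly when they are connected in $F_{\leq w}$.
Algorithm~\ref{alg:sparse} treats the last coordinate as a weight, and never splits in that direction.

\medskip

\begin{algorithm}[H]
\caption{$\mathsf{solve}(S,C,F,j)$, first called as $\mathsf{solve}(Q,E,\emptyset,0)$}\label{alg:sparse}
\DontPrintSemicolon
\KwIn{Queries $S$, edges $C\subseteq E$, weighted graph $F$, depth $j$}
\KwOut{The answers to the queries in $S$}
Remove from $C$ each edge that misses $S$ in some direction $i\leq d-1$\;
Move from $C$ to $F$, with weight $w(e)$, each edge $e$ that cuts $S$ in no direction $i\leq d-1$\;
$T\gets$ the endpoints of the edges in $C$ and of the queries in $S$\;
$F\gets\mathsf{compress}(F,T)$\;
\eIf{$S=\{q\}$}{
  Report whether $q_0$ and $q_1$ are connected in $F_{\leq x_d(q)}$\;
}{
  Split $S$ into $S',S''$ in direction $1+(j\bmod(d-1))$\;
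  Call $\mathsf{solve}(S',C,F,j+1)$ and $\mathsf{solve}(S'',C,F,j+1)$, on copies of $C$ and $F$\;
}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\mathsf{thin}(S,C,j)$, with a parameter $\rho\in\N$, first called as $\mathsf{thin}(Q,E,0)$}\label{alg:dense}
\DontPrintSemicolon
\KwIn{Queries $S$ and edges $C$ of an orthant instance, depth $j$}
\KwOut{The answers to the queries in $S$}
Remove from $C$ each edge that misses $S$ in some direction $i\leq d$\;
Partition the edges of $C$ that cut $S$ in at most one direction into $C_1,\dots,C_d$, so that the edges of $C_i$ cut $S$ in no direction other than $i$\;
In $C$, replace each $C_i$ by a minimum spanning forest of $C_i$ for the weights $\min I_i(e)$\;
\eIf{$|S|=1$ or $j=d\rho$}{
  Call $\mathsf{solve}(S,C,\emptyset,0)$\;
}{
  Split $S$ into $S',S''$ in direction $1+(j\bmod d)$\;
  Call $\mathsf{thin}(S',C,j+1)$ and $\mathsf{thin}(S'',C,j+1)$, on copies of $C$\;
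}
\end{algorithm}

\begin{algorithm}[H]
\caption{Minimal presentation from batched queries}\label{alg:presentation}
\DontPrintSemicolon
\KwIn{A filtered graph $(G,f)$ as in Theorem~\ref{thm:main} or~\ref{thm:forests}}
\KwOut{A minimal presentation of $H_0(G,f)$}
Make $(G,f)$ vertex-minimal, using Theorem~\ref{thm:LMS}(1)\;
Number the edges and construct the instance of Lemma~\ref{lem:instance}\;
Answer its queries, using Proposition~\ref{prop:sparse}, \ref{prop:dense}, or~\ref{prop:dyadic}\;
Remove all edges with a positive answer, obtaining $G^\circ$\;
\Return the sparse matrix of $\partial^{G^\circ}$, with its row and column grades\;
\end{algorithm}

\subsection{Complexity and correctness}

We assume throughout that there is at least one query.

\begin{proposition}\label{prop:sparse}
Algorithm~\ref{alg:sparse} answers all queries of an instance.
If $M=|V|+|E|+|Q|$, it takes $O\big(M\,|Q|^{1-1/(d-1)}\big)$ time for $d\geq3$, and $O(M\log(2|Q|))$ time for $d=2$.
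\end{proposition}
\begin{proof}
We maintain the following invariant.
\begin{itemize}
\item[$(\ast)$] For each $q\in S$, the answer to $q$ is positive if and only if $q_0$ and $q_1$ are connected in the union of $F_{\leq x_d(q)}$ and the edges of $C$ present for $q$.
\end{itemize}
It holds in the first call.
An edge that misses $S$ is present for no query of $S$.
An edge $e$ moved to $F$ satisfies $R_i(S)\subseteq I_i(e)$ for all $i\leq d-1$, so it is present for $q\in S$ exactly when $w(e)\leq x_d(q)$.
Thus the first two lines do not change the union in $(\ast)$.
A path from $q_0$ to $q_1$ in this union consists of edges of $C$ and of paths in $F_{\leq x_d(q)}$ with both ends in $T$.
Compression preserves which pairs of $T$ are joined by such paths, so it preserves $(\ast)$.
The recursive calls inherit the invariant.
No edge cuts a singleton, so $C$ is empty when an answer is reported, and the answer is correct.

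For the running time, we pass to each recursive call only the vertices that are endpoints of its edges or queries, renumbered consecutively.
The work in one call, excluding recursion, is then linear in the size of its input.
For the first call this is $O(M)$.
Let $c(S)$ be the number of edges of $E$ that cut $S$ in some direction $i\leq d-1$.
After compression we have $|C|\leq c(S)$, and $F$ has at most $4(c(S)+|S|)$ edges.
So each of the two recursive calls has input of size $O(c(S)+|S|)$, and the total time is
\[
O\Big(M+\sum_S\big(c(S)+|S|\big)\Big),
\]
where $S$ ranges over the sets in the recursion.

The sets at depth $j$ are disjoint.
By Lemma~\ref{lem:crossing}, their contribution to the sum is $O(M\,2^{j(1-1/(d-1))})$.
The depth is at most $\lceil\log_2|Q|\rceil$, and summing over $j$ gives both bounds.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $d\geq3$, and consider an orthant instance with $|V|\leq n$ and $|E|,|Q|\leq m$, where $m^{1-2/d}\leq n\leq m$.
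Let $\rho$ be the largest integer with $4^\rho\leq m/n$.
Then Algorithm~\ref{alg:dense} answers all queries in $O\big(m(mn)^{(d-2)/(2d-2)}\big)$ time.
\end{proposition}
\begin{proof}
Removing the edges that miss $S$ changes no answer in $S$.
An edge $e\in C_i$ is present for $q\in S$ exactly when $\min I_i(e)\leq x_i(q)$.
A minimum spanning forest has the same components as the whole graph below every weight threshold, so replacing $C_i$ changes no answer either.
Correctness now follows from Proposition~\ref{prop:sparse}.

Put $r=2^\rho$.
Then $\frac12\sqrt{m/n}<r\leq\sqrt{m/n}$, and the assumption on $n$ gives $r^d\leq m$.
After the replacement, $C$ consists of at most $dn$ forest edges, together with edges of $E$ that cut $S$ in two or more directions.
Let $M_S=n+|C|+|S|$ at that moment.
By Lemma~\ref{lem:crossing}, the sum of $M_S$ over the calls at depth $j$ is $O(n2^j+m2^{j(1-2/d)})$.
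Since $d\geq3$, both terms grow geometrically with $j\leq d\rho$.
Hence, over all calls,
\[
\sum_SM_S=O(nr^d+mr^{d-2})=O(mr^{d-2}).
\]
Outside of $\mathsf{solve}$, the first call costs $O(m)$, and a call made from the set $S$ costs $O(M_S)$.
So this work totals $O(mr^{d-2})$.

Each set passed to $\mathsf{solve}$ has at most $\lceil m/r^d\rceil\leq2m/r^d$ queries.
By Proposition~\ref{prop:sparse}, the total time is
\[
O\Big(mr^{d-2}\,(m/r^d)^{\frac{d-2}{d-1}}\Big)=O\Big(m\,(m/r)^{\frac{d-2}{d-1}}\Big),
\]
and $m/r<2\sqrt{mn}$.
\end{proof}

\begin{proposition}\label{prop:dyadic}
If $G$ has at most $n$ vertices, the queries of the instance of Lemma~\ref{lem:instance} can be answered in $O(mn\log^dm)$ time.
\end{proposition}
\begin{proof}
Let $W$ be the least power of two exceeding $m+1$.
A \emph{dyadic box} is a product of $d$ subsets of $\{0,\dots,W-1\}$ of the form $\{u2^j,\dots,(u+1)2^j-1\}$.
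Each set $I(e)\cap\{0,\dots,W-1\}^d$ is a union of $O(\log^dm)$ dyadic boxes, and we assign $e$ to each of them.
Each point $x(q)$ lies in $O(\log^dm)$ dyadic boxes.
List these box--edge and box--query pairs, and group them by box using radix sort, in $O(m\log^dm)$ time.

For each box $B$ that received an edge, compute a spanning forest $F_B$ of the edges assigned to it.
This takes $O(mn\log^dm)$ time in total.
An edge is present for $q$ exactly when it is assigned to a box containing $x(q)$.
So the edges present for $q$ have the same components as $\bigcup_{B\ni x(q)}F_B$.
This union has $O(n\log^dm)$ edges, and one graph search in it answers $q$.
\end{proof}

\mainalgo*
\begin{proof}
Run Algorithm~\ref{alg:presentation}, in which no step depends on the field.
It is correct by Theorem~\ref{thm:LMS}(1), Lemma~\ref{lem:instance}, and Proposition~\ref{prop:redundant}.
Contraction does not increase the number of vertices or edges, and all steps other than answering the queries take $O(m\log m)$ time.
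The three bounds follow from Propositions~\ref{prop:sparse}, \ref{prop:dense}, and~\ref{prop:dyadic}, respectively.
\end{proof}

\forestalgo*
\begin{proof}
The same argument applies with Proposition~\ref{prop:sparse}, which does not require an orthant instance.
\end{proof}

\begin{remark}\label{rem:oracle}
Suppose that a deterministic algorithm accesses an arbitrary poset only by comparing two grades.
Give it two vertices at the least element, joined by $k$ edges whose grades form an antichain.
No edge is redundant.
If some pair of edge grades is never compared, we can place one below the other without changing any comparison made, and then one edge is redundant.
So computing $\beta_1$ takes $\binom k2$ comparisons in this model.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Size of the second Betti table}

\sizebound*
\begin{proof}
Let $k=3^\ell$.
Divide the $d$ coordinates into pairs, with one triple if $d$ is odd.
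On each pair, take the formula $\bigvee_{i=0}^{k-1}[\,\cdot\geq(i,k-i)]$, which has $k$ minimal true points in $\R^2$.

On the triple, take $\Theta_{\ell,2^\ell}$, of size at most $5k$.
Each $a\in\N^3$ with coordinate sum $2^\ell$ is a minimal true point of this formula in $\R^3$.
Indeed, let $p<a$.
If $p$ has a negative coordinate, then all atoms are false at $p$.
Otherwise the formula has the same value at $p$ as at $\lfloor p\rfloor$, which lies in $\{0,\dots,2^\ell\}^3$ and has sum less than $2^\ell$.
There are at least $4^\ell/2=k^{\log_34}/2$ such points $a$.

Let $\Psi$ be the conjunction of these formulas, with the grades of their atoms padded by zeros.
It has size $O(k)$.
Choosing one of the above points in each group of coordinates gives $\Omega(k^{\gamma_d})$ minimal true points of $\Psi$ in $\R^d$.

Let $G$ be $\Net(\Psi)$ with an extra edge $h$ of grade $0$ between the terminals, so that $m=O(k)$.
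An element of $H_1(G_p)$ with non-zero coefficient on $h$ exists if and only if $\Psi(p)=1$.
At a minimal true point, such an element is not a sum of cycles from smaller grades.
So $\beta_0(H_1(G,f))$ is non-zero at $\Omega(k^{\gamma_d})$ grades.
By Proposition~\ref{prop:redundant}, $\beta_2(H_0(G,f))$ differs from this table at only $O(k)$ grades, and $\gamma_d>1$.
\end{proof}

\subsection{Encoding assignments as grades}

Connectivity is monotone in the grade, but a Boolean formula may contain negations.
We therefore place the truth assignments on an antichain.

\begin{definition}
An \emph{$(\ell,L)$-code} in a poset $\cQ$ with a least element consists of a map $c:\{0,1\}^\ell\to\cQ$ and, for each literal $\lambda$ in $\ell$ variables, a $\cQ$-formula $\Lambda_\lambda$ of size at most $L$, such that $\Lambda_\lambda(c(a))=\lambda(a)$ for all $a$.
\end{definition}

If $a\neq a'$, then some literal is true at $a$ and false at $a'$, so $c(a)\not\leq c(a')$.
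Thus $c$ is injective and its image is an antichain.
A \emph{star} is a finite antichain with a least element adjoined; it is a forest.

\begin{lemma}\label{lem:codes}
Let $d\geq3$ and $\ell\geq1$.
There is an $(\ell,O(2^{\ell/\gamma_d}))$-code in $\N^d$, and an $(\ell,O(2^{\ell/(d-1)}))$-code in a product of $d-1$ stars.
Both can be constructed in $2^\ell\ell^{O(1)}$ time.
\end{lemma}
\begin{proof}
Let $u\geq1$ and $k=2^u$, and identify $\{0,1\}^u$ with $\{0,\dots,k-1\}$.
Any injection $c$ onto an antichain gives a $(u,2^u)$-code, with
\[
\Lambda_\lambda=\bigvee_{x:\,\lambda(x)=1}[\,\cdot\geq c(x)].
\]
This applies to a star with $k$ maximal elements, and to $\N^2$ with $c(x)=(x,k-x)$.

In $\N^3$, we claim that $c(x,y)=(x,y,2k-x-y)$ gives a $(2u,15\cdot3^u)$-code.
By symmetry, it suffices to consider a literal $\lambda$ in the bits of $x$.
The function $\psi(x)=x+\lambda(x)$ is non-decreasing, since $\psi(x)\leq x+1\leq\psi(x+1)$.
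The point $(\psi(x),y,2k-x-y)$ lies in $\{0,\dots,2k\}^3$ and has coordinate sum $2k+\lambda(x)$.
By Lemma~\ref{lem:threshold},
\[
\lambda(x)=\Theta_{u+1,\,2k+1}\big(\psi(x),\,y,\,2k-x-y\big).
\]
Since $\psi$ is non-decreasing, $\psi(x)\geq j$ is equivalent to $x\geq j'$, where $j'$ is the least $x$ with $\psi(x)\geq j$, or $k$ if there is none.
Replacing each atom $[a_1\geq j]$ by $[a_1\geq j']$ gives $\Lambda_\lambda$.

An $(\ell_1,L_1)$-code and an $(\ell_2,L_2)$-code give an $(\ell_1+\ell_2,\max(L_1,L_2))$-code in the product poset, by padding the grades of atoms with least elements.
Surplus bits can be discarded by fixing their values.
For the stars, take $u=\lceil\ell/(d-1)\rceil$ in each factor.
For $\N^d$, divide the coordinates into pairs and at most one triple.
Take $u=\lceil\ell/\gamma_d\rceil$ for each pair, and $u=\lceil\ell/(\gamma_d\log_23)\rceil$ for the triple.
Since $2/\log_23=\log_34$, this encodes at least $\ell$ bits with formulas of size $O(2^{\ell/\gamma_d})$.
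All the constructions are explicit and fit in the stated time.
\end{proof}

The next lemma reads the answers to many connectivity questions from two Betti tables.

\begin{lemma}\label{lem:probe}
Let $(G^+,f)$ be a vertex-minimal filtered graph, obtained from $(G,f)$ by adding edges whose grades are distinct and pairwise incomparable.
Let $h$ be one of the added edges, of grade $p$.
The endpoints of $h$ are connected in $G_p$ if and only if
\[
\beta_1(H_0(G^+,f))(p)=\beta_1(H_0(G,f))(p).
\]
\end{lemma}
\begin{proof}
Number the added edges last.
Then no added edge precedes an edge of grade $p$.
So an edge of $G$ of grade $p$ is redundant in $G$ exactly when it is redundant in $G^+$.
The only added edge of grade $p$ is $h$, and the edges preceding $h$ are those of $G_p$.
Now apply Proposition~\ref{prop:redundant} to both graphs.
\end{proof}

\subsection{Reduction from satisfiability}

\hardness*
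\begin{proof}
Let $\Phi$ be a De Morgan formula with $N$ variables and $\sigma$ leaves.
We may assume that $N\leq\sigma$, and that $\varepsilon$ is small enough for the assumed exponent to exceed $1$ in cases (1) and (2), and $2$ in case (3).

\smallskip
\noindent\emph{Cases (1) and (2).}
In case (1), put $\gamma=\gamma_d$ and $\cQ=\N^d$.
In case (2), put $\gamma=d-1$ and let $\cQ$ be a product of $d-1$ stars.
We regard the latter as $\cQ\times\{0\}\subseteq\cQ\times\R$, with $\bot=(\min\cQ,-1)$.
In both cases $\gamma>1$.
Set $\ell=\lceil N/(2-1/\gamma)\rceil\leq N$, and take the $(\ell,O(2^{\ell/\gamma}))$-code $c$ of Lemma~\ref{lem:codes}.

Write an assignment as $(a,b)\in\{0,1\}^\ell\times\{0,1\}^{N-\ell}$.
For each $b$, substitute $b$ into $\Phi$ and eliminate constants.
If a resulting formula is the constant true, or all of them are the constant false, we are done.
Otherwise, let $\Psi$ be the disjunction of the formulas that did not reduce to a constant, with each literal $\lambda$ replaced by $\Lambda_\lambda$.
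Then
\[
\Psi(c(a))=\bigvee_b\Phi(a,b).
\]
The size of $\Psi$ is $O(\sigma2^{N-\ell}2^{\ell/\gamma})=O(\sigma2^\ell)$, by the choice of $\ell$.

Let $G=\Net(\Psi)$.
Obtain $G^+$ by adding, for each $a$, an edge of grade $c(a)$ between the terminals.
Both graphs are vertex-minimal and have size $O(\sigma2^\ell)$.
By Lemma~\ref{lem:probe}, $\Phi$ is satisfiable if and only if their first Betti tables agree at some $c(a)$.
Constructing the graphs, computing both tables, and comparing them takes time
\[
2^{\ell(2-1/\gamma-\varepsilon)}\sigma^{O(1)}\leq2^{(1-\varepsilon/2)N}\sigma^{O(1)} .
\]

\smallskip
\noindent\emph{Case (3).}
Here we must avoid parallel edges while using few vertices.
Add dummy variables so that $N=3\ell$, and let $k=2^\ell$.
Write an assignment as $(x,y,b)\in K^3$, where $K=\{0,\dots,k-1\}$.
Let $D$ be the series-parallel graph of $\Phi$, built as in Construction~\ref{con:network}, with terminals $s,t$ and one edge for each leaf.

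The graph $G$ has vertex set $(V(D)\sqcup E(D))\times K$, with all vertices at grade $(-1,-1,-1,-1)$.
For each edge $e$ of $D$, with literal $\lambda$, and each $b\in K$, we add paths of the form
\[
(e_0,b)\ \text{---}\ \big(e,\,(b+i)\bmod k\big)\ \text{---}\ (e_1,b),
\]
as follows.
\begin{itemize}
\item If $\lambda$ belongs to the first block of variables, add this path for each $i\in K$ with $\lambda(i)=1$, with both edges of grade $(i,k-i,0,0)$.
\item If $\lambda$ belongs to the second block, do the same with grade $(0,0,i,k-i)$.
\item If $\lambda$ belongs to the third block and $\lambda(b)=1$, add the path for $i=0$, with both edges of grade $0$.
\end{itemize}
For each $b\neq0$, also join $(s,0)$ to $(s,b)$ and $(t,0)$ to $(t,b)$, by edges of grade $0$.
Obtain $G^+$ by adding, for all $x,y\in K$, an edge from $(s,x)$ to $(t,y)$ of grade $c(x,y)=(x,k-x,y,k-y)$.
The grades $c(x,y)$ are distinct and pairwise incomparable.
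The endpoints of an edge in one of the paths determine $e$, $b$, and $i$, and $D$ has no loops, so both graphs are simple.
They are vertex-minimal and have $n=O(\sigma k)$ vertices.

At grade $c(x,y)$, the paths of the first kind that are present are those with $i=x$, and those of the second kind have $i=y$.
So no vertex in $E(D)\times K$ lies on two present paths.
Thus, apart from isolated vertices, $G_{c(x,y)}$ consists of $k$ disjoint pieces, together with edges that connect all copies of $s$ and edges that connect all copies of $t$.
The piece indexed by $b$ is a subdivision of the subgraph of $D$ formed by the edges whose literals are true at $(x,y,b)$.
It follows that $(s,x)$ and $(t,y)$ are connected in $G_{c(x,y)}$ if and only if $\Phi(x,y,b)=1$ for some $b$.

By Lemma~\ref{lem:probe}, the first Betti tables of $G$ and $G^+$ decide whether $\Phi$ is satisfiable.
The total time is $k^{3-\varepsilon}\sigma^{O(1)}=2^{(1-\varepsilon/3)N}\sigma^{O(1)}$.
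\end{proof}

\section{Dependence on the field}\label{sec:field}

The idea of using three vectors with determinant $2$, born at incomparable grades, is from \cite[Section~5.2]{LMS}.
We realize these vectors as the three $4$-cycles of the complete graph $K_4$.

Let $K_4$ have vertices $0,1,2,3$, all of grade $(0,0,0)$.
Give the perfect matchings $\{01,23\}$, $\{02,31\}$, and $\{03,12\}$ the grades $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$, respectively.
For an $\R^d$-filtered graph $G$, write $B_G(X)=\sum_{j,p}\beta_j(H_0(G,f;\kk))(p)\,X^j$.

\begin{lemma}\label{lem:K4}
We have $B_{K_4}=4+6X+3X^2$ if $\operatorname{char}\kk\neq2$, and $B_{K_4}=4+6X+4X^2+X^3$ if $\operatorname{char}\kk=2$.
\end{lemma}
\begin{proof}
No edge has the grade of a vertex, and the subgraph at the grade of an edge is a matching.
So the filtered graph is minimal.
This gives the terms $4+6X$, and the remaining terms come from a minimal resolution of $H_1=\ker\partial^{K_4}$.

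The module $H_1$ is zero where at most one matching is present.
Where exactly two are present, it is spanned by the corresponding cycle among
\[
z_1=(0\to3\to1\to2\to0),\quad z_2=(0\to1\to2\to3\to0),\quad z_3=(0\to2\to3\to1\to0).
\]
These are born at $(0,1,1)$, $(1,0,1)$, and $(1,1,0)$.
Where all three matchings are present, the coefficients of the oriented edges $23$, $31$, $12$ identify $H_1$ with $\kk^3$.
In these coordinates, $z_1,z_2,z_3$ are the rows of
\[
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},
\]
which has determinant $2$.
If $\operatorname{char}\kk\neq2$, then $H_1$ is therefore free on $z_1,z_2,z_3$.
If $\operatorname{char}\kk=2$, the matrix has rank $2$.
Then $H_1$ needs a fourth generator, at $(1,1,1)$, and its module of relations is freely generated by $z_1+z_2+z_3$, at $(1,1,1)$.
\end{proof}

\fieldthm*
\begin{proof}
For $j\leq1$ there is no dependence, as shown in \cite{LMS}; this also follows from Theorem~\ref{thm:LMS}(1) and Proposition~\ref{prop:redundant}.
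For $j>d$ the table is zero.
The case $j=d=2$ is Theorem~\ref{thm:LMS}(4).
So the conditions are necessary.

For the converse, let $J$ be the $\R$-filtered graph with two vertices of grade $0$ joined by an edge of grade $1$.
Then $B_J=2+X$.
Given an $\R^d$-filtered graph $(G,f)$, define an $\R^{d+1}$-filtered graph $G'$ as follows.
Take two copies of $G$, with grades $(f(\cdot),0)$, and join the two copies of each vertex $v$ by an edge of grade $(f(v),1)$.
The set of components of $G'_{(p,z)}$ is naturally the product of those of $G_p$ and $J_z$.
Hence $H_0(G'_{(p,z)})\cong H_0(G_p)\otimes_\kk H_0(J_z)$, naturally in $(p,z)$.

Take the tensor product of minimal resolutions of the two factors.
Its terms are sums of modules $\Psf_p\otimes\Psf_z=\Psf_{(p,z)}$, and it resolves $H_0(G')$ by the K\"unneth formula at each grade.
It is minimal, since a non-zero component between summands of equal grade would give such a component in one of the factors.
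Thus $B_{G'}=(2+X)B_G$.

Apply this construction $d-3$ times to $K_4$.
By Lemma~\ref{lem:K4}, the resulting polynomials in characteristics $2$ and $0$ differ by $(X^2+X^3)(2+X)^{d-3}$.
The coefficient of $X^j$ in this difference is positive for all $2\leq j\leq d$.
\end{proof}

\begin{remark}\label{rem:example}
The $\R^4$-filtered graph proposed in \cite[Section~5.2]{LMS} has two vertices and four parallel edges $r,s,t,u$.
Its cycles at the three relevant grades are $r-s$, $r-t$, and $s-t$.
These are linearly dependent over every field, so that graph does not realize the matrix of determinant $2$.
The conclusion drawn there, that $\beta_2$ can depend on the field, is nevertheless correct by Lemma~\ref{lem:K4}.
\end{remark}

\appendix

\section{Technical lemmas}\label{sec:technical}

The first lemma is the usual crossing bound for $k$-d trees, and the second is the usual compression of a spanning forest to a set of terminals.

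\begin{lemma}\label{lem:crossing}
Let $1\leq c\leq k\leq d$.
Split the queries of an instance recursively, using the directions $1,\dots,k$ cyclically, and fix an edge $e$.
The number of sets at depth $j$ that $e$ cuts in at least $c$ of the directions $1,\dots,k$ is $O(2^{j(1-c/k)})$.
\end{lemma}
\begin{proof}
If $e$ cuts $S$ in direction $i$, then $R_i(S)$ contains $\min I_i(e)-\frac12$ or $\sup I_i(e)+\frac12$.
Fix a set $A$ of $c$ directions and, for each $i\in A$, one of these two numbers $h_i$.
There are $O(1)$ such choices.
Call $S$ \emph{marked} if $h_i\in R_i(S)$ for all $i\in A$.

The parent of a marked set is marked.
If a set is split in a direction $i\in A$, then the intervals $R_i$ of its children are disjoint, so at most one child is marked.
At least $c\lfloor j/k\rfloor$ of the first $j$ levels split in a direction of $A$.
So at most $2^{j-c\lfloor j/k\rfloor}$ sets at depth $j$ are marked.
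\end{proof}

\begin{lemma}\label{lem:compress}
Let $F$ be a graph with integer edge weights of word size, and let $T$ be a set of its vertices.
In $O(|F|)$ time, one can compute a weighted forest $F'$ with at most $2|T|$ edges, whose vertex set contains $T$ and is contained in that of $F$, with the following property.
For every $w$, two vertices of $T$ are connected in $F'_{\leq w}$ if and only if they are connected in $F_{\leq w}$.
\end{lemma}
\begin{proof}
Replace $F$ by a minimum spanning forest, computed in linear time \cite{FW}.
The endpoints of each discarded edge are joined in the forest by edges of no larger weight, so the components at every threshold are unchanged.
Next, repeatedly delete vertices outside $T$ of degree at most one.
Finally, repeatedly suppress vertices outside $T$ of degree two, replacing the two incident edges by one edge with the larger of their weights.
These operations take linear time.
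They preserve which pairs of $T$ are joined by a path, and the largest weight on that path.

In the result, all leaves lie in $T$, and all vertices outside $T$ have degree at least three.
A forest has no more vertices of degree at least three than it has leaves.
So the result has at most $2|T|$ vertices, and hence at most $2|T|$ edges.
\end{proof}

\end{document}
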